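\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofofclaim}{\noindent\emph{Proof of the Claim.}}{\hfill$\Diamond$\medskip}

\newcommand{\Forb}{\mathrm{Forb}_{\mathrm c}}
\newcommand{\QI}{\mathcal{QI}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Excluded contractions and quasi-isometries]{Excluding a contraction minor does not give a coarsely contraction closed class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every contraction minor of a graph quasi-isometric to a planar graph is
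again quasi-isometric to a planar graph. Georgakopoulos and Molinari
asked whether this remains true when planar graphs are replaced by any
class defined by excluding finite contraction minors. We show that it
does not, even for a single excluded graph $H$ on 8 vertices. We construct
a locally finite graph with no $H$ contraction minor whose square has a
contraction minor $T$, such that every graph quasi-isometric to $T$
contracts to $H$. The question also has a negative answer for families
of finite graphs.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers a question of Georgakopoulos and Molinari \cite{GM26}
on the interaction between edge contractions and quasi-isometries. A few
definitions are needed to state it.

\smallskip

A graph $H$ is a \emph{contraction minor} of a graph $G$ if $V(G)$ has a
partition into connected sets $(V_h)_{h\in V(H)}$, called \emph{branch
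sets}, such that distinct vertices $h,h'$ are adjacent in $H$ if and only
if $G$ has an edge between $V_h$ and $V_{h'}$. Given a set $\mathcal M$
of finite graphs, $\Forb(\mathcal M)$ is the class of graphs with no
contraction minor in $\mathcal M$. We write $\Forb(H)$ when
$\mathcal M=\{H\}$.

\smallskip

Let $K\ge 1$ be an integer. Two graphs $G$ and $Y$, with their
shortest-path metrics, are \emph{$K$-quasi-isometric} if there are
$K$-Lipschitz maps $f:V(G)\to V(Y)$ and $g:V(Y)\to V(G)$ such that
\[
d_G(g(f(a)),a)\le K \quad\text{and}\quad d_Y(f(g(y)),y)\le K
\]
for all $a\in V(G)$ and $y\in V(Y)$. They are \emph{quasi-isometric} if
this holds for some $K$. This is equivalent to the usual definition with
a multiplicative and an additive constant, and the constants in each
definition can be bounded in terms of those in the other. For instance,
$G$ is $2$-quasi-isometric to its \emph{square} $G^2$, in which two
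distinct vertices are adjacent when they lie at distance at most 2 in $G$.

\medskip

For a class $\mathcal X$, let $\QI(\mathcal X)$ be the class of graphs
that are quasi-isometric to a member of $\mathcal X$. Following
\cite{GM26}, $\mathcal X$ is \emph{coarsely contraction closed} if
$\QI(\mathcal X)$ is closed under taking contraction minors.

Davies \cite{Dav25}, and independently (for finite graphs) Chang, Conroy,
Tan and Zheng \cite{CCTZ25}, proved that string graphs are
quasi-isometric to planar graphs. Georgakopoulos and Molinari deduced
that the class of planar graphs is coarsely contraction closed. They also
observed that so is any class satisfying the fat minor conjecture of
\cite{GP23}, and asked the following.

\begin{question}[Section 1.2 in \cite{GM26}]\label{q:GM}
Is $\Forb(\mathcal M)$ coarsely contraction closed for every non-empty set
$\mathcal M$ of finite graphs?
\end{question}

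We show that the answer is negative, already when $\mathcal M$ consists
of one graph. Let $F$ be the graph formed by two disjoint triangles
$a_1a_2a_3$ and $b_1b_2b_3$ and a vertex $w$ adjacent to $a_3$ and $b_3$.
From now on, $H$ denotes the graph obtained from $F$ by adding a
universal vertex. It has 8 vertices, is 2-connected, and has minimum
degree 3.

\begin{theorem}\label{thm:inf}
There is a connected locally finite graph $G\in\Forb(H)$ and a contraction
minor $T$ of $G^2$ such that every graph quasi-isometric to $T$ has $H$
as a contraction minor. In particular, $\Forb(H)$ is not coarsely
contraction closed.
\end{theorem}

The results of \cite{GM26} also have versions for families of finite
graphs with uniform constants. The corresponding version of Question
\ref{q:GM} fails as well.

\begin{theorem}\label{thm:fin}
For every $K$ there is a finite connected graph $G\in\Forb(H)$ and a
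contraction minor $T$ of $G^2$ such that every graph $K$-quasi-isometric
to $T$ has $H$ as a contraction minor.
\end{theorem}

The proof has two ingredients. The first is a counting argument. We take
a graph $X$ of large girth and shrink a family of overlapping paths of $X$
to unit diameter. There are so many ways to do this that, for one of them,
every graph approximating the resulting metric has a short cycle. The
second ingredient turns this short cycle into a fixed contraction minor.
We join the distant pairs of vertices of $X$ by long paths. The four-point
condition for trees then rules out $H$, while a single short cycle is
enough to create it.

\smallskip

Our conclusion has the same form as that of Davies, Hickingbotham,
Illingworth and McCarty \cite{DHIM24}, who disproved the fat minor
conjecture with graphs all of whose quasi-isometric copies contain a
given minor. The construction here is different. Counting arguments that
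exclude short descriptions of a metric go back at least to Matou\v{s}ek
\cite{Mat96}. Graphs of large girth were used by Chen and Tan \cite{CT24}
to give a lower bound for Steiner point removal, a closely related problem
in which the approximating graph has to be a minor of the original one.
To find the overlapping paths as disjoint sets in $G^2$ we add vertices of
small degree. This is a variant of an observation of Esperet and Giocanti
\cite[Section 4]{EG24}, who use pendant vertices to find a blow-up of a
graph inside a power.

\subsection*{Application. Cover-intersection graphs}

A \emph{cover-intersection graph} of $G$ is the intersection graph of a
family of connected subgraphs whose union is $G$. It is proved in
\cite[Section 1.2]{GM26} that a class $\mathcal X$ is coarsely contraction
closed if and only if all cover-intersection graphs of members of
$\mathcal X$ lie in $\QI(\mathcal X)$. Theorem \ref{thm:inf} therefore
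shows that the theorem on string graphs does not extend to hosts excluding
a contraction minor.

\begin{corollary}
Some cover-intersection graph of a graph in $\Forb(H)$ is not
quasi-isometric to any graph in $\Forb(H)$.
\end{corollary}

\section{Preliminaries}

Graphs are simple, and logarithms are in base 2. Two subgraphs are
\emph{anticomplete} if they are vertex-disjoint and no edge joins them.
A contraction minor of a contraction minor of $G$ is a contraction minor
of $G$. If $G_1,G_2$ are $K$-quasi-isometric and $G_2,G_3$ are
$K'$-quasi-isometric, then $G_1,G_3$ are $2KK'$-quasi-isometric. A graph
quasi-isometric to a connected graph is connected.

\smallskip

The \emph{four-point condition} states that any four vertices of a tree
satisfy
\[
d(a,a')+d(b,b')\le\max\{d(a,b)+d(a',b'),\ d(a,b')+d(a',b)\}.
\]

Contraction minors will be obtained from Voronoi partitions.

\begin{observation}\label{obs:vor}
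Let $Y$ be a connected graph and let $P_1,\dots,P_m$ be disjoint non-empty
connected vertex sets. Then $V(Y)$ has a partition into connected sets
$Y_1,\dots,Y_m$ with $P_i\subseteq Y_i$, such that each $y\in Y_i$ is
joined to $P_i$ by a path of length $d_Y(y,P_1\cup\dots\cup P_m)$
contained in $Y_i$.
\end{observation}

\begin{proof}
Put $y$ in $Y_i$ for the least $i$ that minimizes $d_Y(y,P_i)$. Every
vertex of a shortest path from $y$ to $P_i$ is then also in $Y_i$.
\end{proof}

We will use the following consequence of the upper bound of Erd\H{o}s and
Sachs on the order of regular graphs of given girth.

\begin{theorem}[\cite{ES63}]\label{thm:ES}
For all integers $\ell,\gamma\ge 3$ there is an $\ell$-regular graph of
girth at least $\gamma$ with at most $4\ell^{\gamma}$ vertices.
\end{theorem}

\section{Shortcuts in graphs of large girth}\label{sec:count}

Fix an integer $k\ge 1000$ and let $\ell:=k^3$. Take a graph given by
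Theorem \ref{thm:ES} for $\gamma=25\ell^3$, and let $X$ be a component of
its bipartite double cover. Write $V:=V(X)$ and $n:=|V|$. Then $X$ is
connected, bipartite and $\ell$-regular, it has girth at least
$25\ell^3$, and
\[
\log n\le 3+25\ell^3\log\ell\le \ell^4.
\]
By K\H{o}nig's theorem, $E(X)$ has a partition into perfect matchings
$M_1,\dots,M_\ell$.

\smallskip

A \emph{shuffle} is a permutation $\pi=\sigma_\ell\circ\dots\circ\sigma_1$
of $V$, where each $\sigma_i$ exchanges the two ends of some of the edges
of $M_i$ and fixes all other vertices. For $x\in V$, consider the sequence
$x,\sigma_1(x),\sigma_2(\sigma_1(x)),\dots,\pi(x)$ and ignore the steps at
which it does not move. What remains is a walk of length at most $\ell$
that uses each matching at most once. By the girth condition it is a path,
and it is the only path of length at most $\ell$ from $x$ to $\pi(x)$. We
call it a \emph{route} of $\pi$.

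The permutation $\pi$ determines its routes, and the route of $x$ tells us
at which steps $x$ moves. Thus $\pi$ determines
$\sigma_1,\dots,\sigma_\ell$, and there are exactly $2^{\ell n/2}$
shuffles. Since each $\sigma_i\circ\dots\circ\sigma_1$ is a bijection,
every vertex lies on at most $\ell+1$ routes of a given shuffle.

\smallskip

Let $c:=\ell^5$. For a sequence $\Pi=(\pi_1,\dots,\pi_c)$ of shuffles, let
$S(\Pi)$ be the graph obtained from $X$ by turning the vertex set of each
route of each $\pi_i$ into a clique. Its maximum degree is at most
$\ell+c\ell(\ell+1)<\ell^8$, so a ball of radius $r$ in $S(\Pi)$ has at
most $\ell^{8r}$ vertices. Note also that
\begin{equation}\label{eq:XS}
d_{S(\Pi)}\le d_X\le \ell\cdot d_{S(\Pi)}.
\end{equation}

\begin{lemma}\label{lem:count}
There is a sequence $\Pi$ of $c$ shuffles with the following property.
Every graph $Q$ with vertex set $V$ such that
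$d_Q\le k\cdot d_{S(\Pi)}$ and $d_{S(\Pi)}\le k\cdot d_Q$ contains a cycle
of length at most $(\ell+1)k$.
\end{lemma}

\begin{proof}
Assume that for every $\Pi$ some graph $Q$ satisfies the two inequalities
and has no such cycle. For each edge of $X$, choose a path of length at
most $k$ between its ends in $Q$. Let $Q_\Pi$ be the spanning subgraph of
$Q$ formed by the edges of these paths. It has at most $k\ell n/2$ edges,
so as $\Pi$ varies, $Q_\Pi$ takes at most $n^{k\ell n}$ values.

A ball of radius $k$ in $Q_\Pi$ is contained in a ball of radius $k^2$ in
$S(\Pi)$, and thus has at most $\ell^{8k^2}$ vertices. We claim that for
all $x\in V$ and $1\le i\le c$,
\begin{equation}\label{eq:close}
d_{Q_\Pi}(x,\pi_i(x))\le k.
\end{equation}
Since $d_X(x,\pi_i(x))\le \ell$, the graph $Q_\Pi$ contains a path of
length at most $\ell k$ from $x$ to $\pi_i(x)$. Since $x$ and $\pi_i(x)$
are equal or adjacent in $S(\Pi)$, the graph $Q$ contains a path of length
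at most $k$ between them. If these two paths were distinct, $Q$ would have
a cycle of length at most $(\ell+1)k$. So they coincide, which proves
\eqref{eq:close}.

Hence, once $Q_\Pi$ is given, there are at most $\ell^{8k^2}$
possibilities for each of the $cn$ vertices $\pi_i(x)$. Counting the
sequences $\Pi$, we obtain
\[
2^{c\ell n/2}\le n^{k\ell n}\cdot \ell^{8k^2cn}.
\]
Taking logarithms and dividing by $cn$ gives
\[
\frac{k^3}{2}\le \frac{k\ell\log n}{c}+8k^2\log \ell\le k+24k^2\log k,
\]
which is false for $k\ge 1000$.
\end{proof}

For the rest of the paper we fix, for each $k\ge 1000$, a sequence $\Pi$ as
in Lemma \ref{lem:count}, and write $S:=S(\Pi)$. By a \emph{route} we now
mean a route of one of the shuffles in $\Pi$ that has at least one edge.

\section{The construction}\label{sec:constr}

Let $B$ be the graph obtained from $X$ by adding an edge between any two
vertices at distance more than $3\ell^3$ in $X$, and then a universal
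vertex $z$. The edges of $B$ that are not in $X$ are said to be
\emph{long}.

\begin{lemma}\label{lem:B}
The graph $B$ does not contain two anticomplete cycles.
\end{lemma}

\begin{proof}
Let $\rho:=3\ell^3$ and assume that $C,C'$ are anticomplete cycles of $B$.
Neither contains $z$, and $d_X(a,b)\le\rho$ for all $a\in V(C)$ and
$b\in V(C')$. So the vertices of both cycles lie in a ball of radius
$2\rho$ of $X$. As $X$ has girth more than $8\rho$, this ball induces a
tree in $X$, and distances in this tree agree with $d_X$. In particular
$C$ has a long edge $aa'$ and $C'$ has a long edge $bb'$. By the
four-point condition,
\[
2\rho<d_X(a,a')+d_X(b,b')\le 2\rho,
\]
a contradiction.
\end{proof}

We define two graphs from $B$. In both, each long edge is replaced by a
path of length $n$, called a \emph{handle}.
\begin{itemize}
\item To obtain $G_k$, we also add, for each route $R$ and each edge $ab$
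of $R$, a new vertex $v_{R,ab}$ adjacent to $a$ and $b$.
\item To obtain $D_k$, we instead add all edges of $S$.
\end{itemize}
Let $G_\infty$ (resp.\ $D_\infty$) be the disjoint union of the graphs
$G_k$ (resp.\ $D_k$) for $k\ge 1000$, together with the edges
$z_kz_{k+1}$, where $z_k$ is the vertex $z$ of the $k$-th graph. Both
graphs are connected and locally finite. In the next two lemmas, $j$ is
either an integer $k\ge 1000$ or $\infty$.

\begin{lemma}\label{lem:free}
The graph $H$ is not a contraction minor of $G_j$.
\end{lemma}

\begin{proof}
Assume first that $H$ is a contraction minor of $G_k$, with $k$ finite.
The graph $G_k$ is obtained from $B$ by replacing each edge with one or
more internally disjoint paths. A branch set with no vertex of $B$ would
lie in the interior of one of these paths, and would be adjacent to at
most two other branch sets. As $H$ has minimum degree 3, every branch set
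thus contains a vertex of $B$.

It follows that each of the paths is covered by the branch sets of its two
ends. So the intersections of the branch sets with $V(B)$ are connected in
$B$, and have the same adjacencies in $B$ as the branch sets have in
$G_k$. Hence $H$ is a contraction minor of $B$. For each of the triangles
$a_1a_2a_3$ and $b_1b_2b_3$, the union of the three corresponding branch
sets contains a cycle of $B$. These two cycles are anticomplete,
contradicting Lemma \ref{lem:B}.

Assume now that $H$ is a contraction minor of $G_\infty$. Suppose that some
branch set is contained in $G_k-z_k$. Since $H$ is 2-connected, all branch
sets except the one containing $z_k$ are then contained in $G_k-z_k$, and
$H$ is a contraction minor of $G_k$. We have seen that this is impossible.
So every branch set meets the ray $z_{1000}z_{1001}\cdots$, and each $G_k$
lies in the branch set of $z_k$. But then $H$ is a path, a contradiction.
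\end{proof}

For each route $R$, the vertices $v_{R,ab}$ form a connected set in
$G_j^2$, because those of consecutive edges of $R$ have a common neighbor.
Let $T_j$ be the contraction minor of $G_j^2$ obtained by contracting each
of these disjoint sets to a single vertex $v_R$.

\begin{lemma}\label{lem:TD}
The graphs $T_j$ and $D_j$ are $4$-quasi-isometric.
\end{lemma}

\begin{proof}
The vertex set of $T_j$ consists of $V(D_j)$ and the vertices $v_R$. The
inclusion of $V(D_j)$ in $V(T_j)$ is 2-Lipschitz, since all vertices of
$R$ are adjacent to $v_R$. Let $\tau:V(T_j)\to V(D_j)$ fix $V(D_j)$ and
send each $v_R$ to some vertex of $R$. Both compositions of $\tau$ with
the inclusion move vertices by at most 1.

Let $\varphi:V(G_j)\to V(D_j)$ fix $V(D_j)$ and send each $v_{R,ab}$ to an
end of $ab$. This map is 1-Lipschitz. If $v$ lies in the branch set of
$u\in V(T_j)$, then $\varphi(v)$ and $\tau(u)$ are equal or adjacent in
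$D_j$, as the vertices of a route form a clique. Adjacent vertices of
$T_j$ have branch sets at distance at most 2 in $G_j$, so their images
under $\tau$ lie at distance at most $1+2+1=4$.
\end{proof}

\section{Contracting a quasi-isometric copy}\label{sec:vor}

In this section $k$ is fixed, $D$ is either $D_k$ or $D_\infty$, and $d$
is the distance in $D$. The notation $X,V,S,z,\ell,n$ refers to the part
$D_k$ of $D$. A handle with both ends in $V$ is called an \emph{inner
handle}. Handles have length $n$, which exceeds the diameter of $S$, so $d$
coincides with $d_S$ on $V$.

The next lemma replaces an arbitrary graph quasi-isometric to $D$ by a
graph on the vertex set $V$.

\begin{lemma}\label{lem:Q}
Let $Y$ be $K$-quasi-isometric to $D$, and assume that $k\ge 200K^6$. Then
there is a graph $Q$ with vertex set $V$ such that the graph obtained from
$Q$ by adding a universal vertex is a contraction minor of $Y$, and the
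following hold.
\begin{enumerate}
\item[(Q1)] If $xx'\in E(Q)$, then either $d(x,x')\le k$, or some inner
handle has one end at distance at most $k$ from $x$ and its other end at
distance at most $k$ from $x'$.
\item[(Q2)] If $xx'\in E(S)$, then $Q$ has an $xx'$-path of length at most
$k$, each edge of which has its ends at distance at most $k$ in $D$.
\item[(Q3)] If $x,x'$ are the ends of an inner handle, then $Q$ has an
$xx'$-path all of whose vertices lie at distance at most $k$ from
$\{x,x'\}$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f:V(D)\to V(Y)$ and $g:V(Y)\to V(D)$ be as in the definition of
$K$-quasi-isometric graphs, and set
\[
\kappa:=2K^2,\qquad s:=\kappa+1,\qquad t:=17K^4.
\]
Note that $t+\kappa<k<n$. For each edge $ab$ of $D$, fix a path of length
at most $K$ from $f(a)$ to $f(b)$ in $Y$. For a connected subgraph $A$ of
$D$ with at least one edge, let $\widehat A$ be the union of the paths
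fixed for the edges of $A$. Then $\widehat A$ is connected, and
\begin{equation}\label{eq:hat}
d(g(y),A)\le K^2+K\le\kappa\qquad\text{for every vertex $y$ of $\widehat A$.}
\end{equation}

Let $\Sigma$ be the union of $S$ and the inner handles. For $x\in V$, let
$x=x^0,x^1,\dots,x^n=z$ be the vertices of the handle from $x$ to $z$. Let
$D'$ be obtained from $D$ by deleting $\Sigma$ and all vertices $x^i$ with
$i<t$. This graph is connected, and consists of the vertices at distance
at least $t$ from $\Sigma$. Let $Z:=V(\widehat{D'})$. By \eqref{eq:hat},
\begin{equation}\label{eq:Z}
d(g(y),\Sigma)\ge t-\kappa\ge 15K^4\qquad\text{for every $y\in Z$.}
\end{equation}

For $x\in V$, let $A_x$ be the path $x^sx^{s+1}\cdots x^t$. By
\eqref{eq:hat}, $g$ maps $\widehat{A_x}$ into
$\{x^1,\dots,x^{t+\kappa}\}$, so the graphs $\widehat{A_x}$ are pairwise
disjoint. We have $f(x^t)\in Z$, while $f(x^s)\notin Z$ by \eqref{eq:Z}.
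Let $P_x$ be the vertex set of the component of $\widehat{A_x}-Z$ that
contains $f(x^s)$. Then $P_x$ has a neighbor in $Z$, and
\begin{equation}\label{eq:P}
d(g(y),x)\le t+\kappa\qquad\text{for every $y\in P_x$.}
\end{equation}

Apply Observation \ref{obs:vor} to $Z$ and the sets $P_x$, $x\in V$. We
obtain a partition of $V(Y)$ into connected sets $Y_\infty\supseteq Z$ and
$Y_x\supseteq P_x$, $x\in V$. Each $Y_x$ is adjacent to $Y_\infty$. Let $Q$
be the graph on $V$ in which distinct vertices $x,x'$ are adjacent if
$Y_x$ and $Y_{x'}$ are adjacent. It remains to check (Q1), (Q2) and (Q3).

\smallskip

For $y\in V(Y)$, fix a path as in Observation \ref{obs:vor}. It starts at
$y$, stays in the part containing $y$, and ends at a vertex $y^*$ of
$Z\cup\bigcup_x P_x$ closest to $y$. Write $e(y):=d(g(y),V)$. If $x\in V$
is closest to $g(y)$, then
$d_Y(y,y^*)\le d_Y(y,f(x^s))\le K+K(e(y)+s)$. Hence
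\begin{equation}\label{eq:star}
d(g(y),g(y^*))\le K^2\bigl(e(y)+4K^2\bigr).
\end{equation}

\begin{claim}\label{cl:1}
If $e(y)\le 5K^2$ or $g(y)\in V(\Sigma)$, then $y\notin Y_\infty$.
\end{claim}

\begin{proofofclaim}
If $e(y)\le 5K^2$, then $d(g(y^*),V)\le 5K^2+9K^4<15K^4$ by
\eqref{eq:star}. So $y^*\notin Z$ by \eqref{eq:Z}, and
$y\notin Y_\infty$.

In the remaining case $g(y)$ is an internal vertex of an inner handle.
The vertex $g(y^*)$ is not in $\Sigma$. Let $y'$ be the first vertex of the
path from $y$ to $y^*$ whose image under $g$ is not an internal vertex of
this handle. Then $e(y')\le K$, so $y'\notin Y_\infty$ by the first case.
As $y$ and $y'$ lie in the same part, $y\notin Y_\infty$.
\end{proofofclaim}

\begin{claim}\label{cl:2}
Let $x\in V$ and $y\in Y_x$.
\begin{enumerate}
\item[(a)] If $e(y)\le 3t$, then $d(g(y),x)\le 85K^6$.
\item[(b)] If $e(y)>2t$, then $g(y)$ is an internal vertex of an inner
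handle, and one end of this handle lies at distance at most $2t$ from $x$.
\end{enumerate}
\end{claim}

\begin{proofofclaim}
Since $y^*\in P_x$, inequalities \eqref{eq:P} and \eqref{eq:star} give
\begin{equation}\label{eq:gx}
d(g(y),x)\le K^2\bigl(e(y)+4K^2\bigr)+t+\kappa .
\end{equation}
If $e(y)\le 3t$, this is at most $5K^2t=85K^6$, which proves (a).

Assume that $e(y)>2t$. If $g(y)\notin V(\Sigma)$, then
$d(g(y),\Sigma)=e(y)>t$, and so $f(g(y))\in Z$. In this case
$d_Y(y,y^*)\le K$, and \eqref{eq:P} gives
$e(y)\le K^2+t+\kappa\le 2t$, a contradiction. So $g(y)$ is an internal
vertex of an inner handle. As in the proof of Claim \ref{cl:1}, there is a
vertex $y'\in Y_x$ such that $g(y')$ is at distance at most $K$ from an end
$x'$ of this handle. Applying \eqref{eq:gx} to $y'$, we obtain
$d(x',x)\le K+5K^4+t+\kappa\le 2t$.
\end{proofofclaim}

To prove (Q1), consider adjacent vertices $y\in Y_x$ and $y'\in Y_{x'}$,
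so that $d(g(y),g(y'))\le K$. If $e(y)$ and $e(y')$ are both at most $3t$,
then Claim \ref{cl:2}(a) gives
\begin{equation}\label{eq:short}
d(x,x')\le 170K^6+K\le k.
\end{equation}
Otherwise both exceed $2t$. By Claim \ref{cl:2}(b), $g(y)$ and $g(y')$ are
internal vertices of inner handles. These handles are equal, since
$d(g(y),g(y'))\le K<2t$. Each of $x,x'$ lies at distance at most $2t$ from
an end of this handle. If it is the same end then $d(x,x')\le 4t\le k$,
and otherwise the second alternative of (Q1) holds.

\smallskip

To prove (Q2), let $A$ be the path
$x^s\cdots x^1\,x\,x'\,(x')^1\cdots (x')^s$, which has length
$2s+1\le 7K^2$. Then $\widehat A$ contains a path of length at most
$7K^3\le k$ from $f(x^s)\in Y_x$ to $f((x')^s)\in Y_{x'}$. By
\eqref{eq:hat}, each vertex $y$ of this path satisfies
$e(y)\le s+\kappa\le 5K^2$. The path thus avoids $Y_\infty$ by Claim
\ref{cl:1}, and it projects to an $xx'$-walk in $Q$ of length at most $k$.
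By \eqref{eq:short}, the ends of each edge of this walk lie at distance at
most $k$ in $D$.

\smallskip

To prove (Q3), let $A$ be the union of the inner handle with the paths
$xx^1\cdots x^s$ and $x'(x')^1\cdots(x')^s$. The connected graph
$\widehat A$ meets $Y_x$ and $Y_{x'}$. Let $y$ be one of its vertices. By
\eqref{eq:hat}, either $g(y)$ is an internal vertex of the handle, or
$d(g(y),\{x,x'\})\le 5K^2$. By Claim \ref{cl:1}, $y\in Y_v$ for some
$v\in V$. If $e(y)\le 3t$, then $d(g(y),\{x,x'\})\le 3t$, and Claim
\ref{cl:2}(a) gives $d(v,\{x,x'\})\le 85K^6+3t\le k$. If $e(y)>3t$, then
Claim \ref{cl:2}(b) gives $d(v,\{x,x'\})\le 2t\le k$. So $\widehat A$
projects to a connected subgraph of $Q$ containing a path as required.
\end{proof}

\section{Proof of Theorems \ref{thm:inf} and \ref{thm:fin}}

Both theorems will follow from the next lemma.

\begin{lemma}\label{lem:main}
Let $k\ge\max(1000,200K^6)$. Every graph $Y$ that is $K$-quasi-isometric
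to $D_k$ or to $D_\infty$ has $H$ as a contraction minor.
\end{lemma}

\begin{proof}
We keep the notation of Section \ref{sec:vor}, and let $Q$ be given by
Lemma \ref{lem:Q}. It suffices to find seven disjoint connected sets in $Q$
whose adjacencies are exactly those of $F$. Indeed, all other vertices of
$Q$ can then be added to the branch set of the universal vertex. We will
use repeatedly that $d_X\le\ell\cdot d$ on $V$, by \eqref{eq:XS}.

\smallskip

Say that an edge $xx'$ of $Q$ is \emph{short} if $d(x,x')\le k$, and let
$Q'$ be the spanning subgraph of $Q$ formed by the short edges. Then
$d_S\le k\cdot d_{Q'}$, and $d_{Q'}\le k\cdot d_S$ by (Q2). By Lemma
\ref{lem:count}, $Q'$ contains a cycle $C_1$ of length at most
$(\ell+1)k$. Fix a vertex $a$ of $C_1$. Every vertex $v$ of $C_1$
satisfies
\begin{equation}\label{eq:C1}
d_X(a,v)\le \ell(\ell+1)k^2\le \ell^3/2 .
\end{equation}

Take three paths of length $2\ell^3$ in $X$ that start at $a$ with distinct
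edges, and let $u_1,u_2,u_3$ be their other ends. By the girth condition,
$d_X(a,u_i)=2\ell^3$ and $d_X(u_i,u_j)=4\ell^3$ for $i\ne j$. In particular
any two of $u_1,u_2,u_3$ are joined by an inner handle. The sets
$U_i:=\{v\in V: d(v,u_i)\le k\}$ are pairwise disjoint, and by (Q3), for
all $i<j$ there is a $u_iu_j$-path $W_{ij}$ in $Q[U_i\cup U_j]$.

The path $W_{12}$ has an odd number of edges between $U_1$ and $U_2$, and
the other two paths have none. So the symmetric difference of the edge sets
of the three paths is non-empty. All its degrees are even, and hence
$W:=W_{12}\cup W_{13}\cup W_{23}$ contains a cycle $C_2$. Every vertex $v$
of $W$ satisfies
\begin{equation}\label{eq:C2}
2\ell^3-k\ell\le d_X(a,v)\le 2\ell^3+k\ell .
\end{equation}

Apply (Q2) to each edge of the shortest $au_1$-path in $X$. This gives an
$au_1$-walk $P$ in $Q'$ all of whose vertices $v$ satisfy
$d_X(a,v)\le 2\ell^3+k^2\ell$. Let $\Gamma$ be the subgraph of $Q$ induced
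by the vertices of $C_1$, $P$ and $W$. It is connected.

\begin{claim}\label{cl:far}
The cycles $C_1$ and $C_2$ lie at distance at least $4$ in $\Gamma$.
\end{claim}

\begin{proofofclaim}
Let $vv'$ be an edge of $\Gamma$ with $d_X(a,v)\le 2\ell^3/3$. If it is not
short, then by (Q1) some inner handle has ends $x,x'$ with
$d_X(v,x)\le k\ell$ and $d_X(v',x')\le k\ell$. But then
\[
d_X(x,x')\le k\ell+\tfrac23\ell^3+(2\ell^3+k^2\ell)+k\ell\le 3\ell^3,
\]
so no handle joins $x$ and $x'$. Hence $vv'$ is short, and
$d_X(v,v')\le k\ell$.

Starting from \eqref{eq:C1} and applying this three times, we find that
every vertex $v$ at distance at most 3 from $C_1$ in $\Gamma$ satisfies
$d_X(a,v)\le \ell^3/2+3k\ell\le 2\ell^3/3$. By \eqref{eq:C2}, such a vertex
is not on $C_2$.
\end{proofofclaim}

Let $p_0p_1\cdots p_m$ be a shortest path from $C_1$ to $C_2$ in $\Gamma$,
so that $m\ge 4$. Split $C_1$ into three non-empty paths, and add $p_1$ to
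the one containing $p_0$. These three sets represent $a_1,a_2,a_3$, with
$p_0$ in the set of $a_3$. In the same way, split $C_2$ into three paths
representing $b_1,b_2,b_3$, and add $p_{m-1}$ to the path of $b_3$, chosen
to contain $p_m$. Finally, let $\{p_2,\dots,p_{m-2}\}$ represent $w$.

These seven sets are disjoint and connected, and all edges of $F$ are
present between them. There are no other adjacencies, because the path is
shortest, $m\ge 4$, and $\Gamma$ is an induced subgraph of $Q$.
\end{proof}

For Theorem \ref{thm:inf}, take $G:=G_\infty$ and $T:=T_\infty$. By Lemma
\ref{lem:free}, $G\in\Forb(H)$. By Lemma \ref{lem:TD}, a graph
quasi-isometric to $T$ is $K$-quasi-isometric to $D_\infty$ for some $K$,
and it has $H$ as a contraction minor by Lemma \ref{lem:main}, applied with
$k$ large enough. Thus $\QI(\Forb(H))$ contains $G^2$ but not its
contraction minor $T$.

\smallskip

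For Theorem \ref{thm:fin}, take $G:=G_k$ and $T:=T_k$ with
$k:=200(8K)^6$. Again $G\in\Forb(H)$ by Lemma \ref{lem:free}. A graph that
is $K$-quasi-isometric to $T$ is $8K$-quasi-isometric to $D_k$ by Lemma
\ref{lem:TD}, and so has $H$ as a contraction minor by Lemma
\ref{lem:main}. \hfill$\Box$

\section{Open problems}

\subsection*{Other excluded graphs}

Let $H'$ consist of two copies of $K_4$ sharing one vertex. It is a
contraction minor of $H$, has minimum degree 3, and contains two
anticomplete triangles. The proof of Lemma \ref{lem:free} therefore shows
that $H'$ is not a contraction minor of $G_k$ for finite $k$, and Theorem
\ref{thm:fin} also holds with the 7-vertex graph $H'$ in place of $H$.

\begin{problem}
For which finite graphs $J$ is $\Forb(J)$ coarsely contraction closed?
\end{problem}

Our argument relies on a non-adjacency between two cycles of the excluded
graph. It says nothing about complete graphs, or about minor-closed
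classes, for which a positive answer is expected (see \cite{GM26}).

\subsection*{Bounded degree}

The graph of Theorem \ref{thm:inf} is locally finite, but its degrees are
unbounded. This is used twice: Lemma \ref{lem:count} needs many routes
through each vertex, and Lemma \ref{lem:B} needs a handle for every distant
pair.

\begin{question}
Let $\mathcal M$ be a finite set of finite graphs, and let $G$ be a graph
of bounded degree in $\Forb(\mathcal M)$. Is every contraction minor of
$G^2$ quasi-isometric to a graph in $\Forb(\mathcal M)$?
\end{question}

\end{document}
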